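\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}

\title{A complete solution of the rainbow matching conjecture\\ for 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rainbow matching conjecture of Aharoni and Howard and of Huang, Loh, and Sudakov states that if $n\ge km$ and each of $F_1,\ldots,F_m\subseteq\binom{[n]}{k}$ has more than $\max\{\binom nk-\binom{n-m+1}{k},\binom{km-1}{k}\}$ members, then one can choose pairwise disjoint sets $e_i\in F_i$. Gao, Lu, Ma, and Yu proved it for $k=3$ and large $n$, and Ling recently proved it for large $k+m$. We prove the conjecture for $k=3$ and \emph{all} $n$ and $m$, and we determine the extremal families for every $m\ge3$. We derive this from a sharp linear condition for rainbow perfect matchings in shifted 3-uniform hypergraphs, which compares the number of missing edges with the minimum degree. The proof is an elementary induction and uses no computer calculation. It also gives a short new proof of Frankl's theorem that the Erd\H{o}s matching conjecture holds for $k=3$.
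\end{abstract}

\noindent{\bf Key words:} Rainbow matching conjecture, Erd\H{o}s matching conjecture, Shifting

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,a+1,\ldots,b\}$, and let $\binom Vk$ be the collection of $k$-element subsets of $V$. A \emph{$k$-graph} on $V$ is a set $F\subseteq\binom Vk$, whose members are its \emph{edges}. The other members of $\binom Vk$ are \emph{missing} from $F$. For $U\subseteq V$, put $F[U]=F\cap\binom Uk$ and $F-U=F[V\setminus U]$. Let $\mathcal F=\{F_1,\ldots,F_m\}$ be a family of $k$-graphs on $V$, repetitions allowed. We say that $\mathcal F$ \emph{admits a rainbow matching} if there are pairwise disjoint edges $e_1\in F_1,\ldots,e_m\in F_m$.

For $n\ge km$, there are two natural $k$-graphs on $[n]$ without $m$ disjoint edges. The first, $S(n,m,k)$, consists of all $k$-sets meeting $[m-1]$, and the second is $D(n,m,k)=\binom{[km-1]}{k}$. The larger of the two has
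$$f(n,m,k):=\max\left\{\binom nk-\binom{n-m+1}{k},\ \binom{km-1}{k}\right\}$$
edges. The \emph{Erd\H{o}s matching conjecture} \cite{E65} asserts that every $k$-graph on $[n]$ with more edges contains $m$ disjoint ones. For $k=3$, this was proved by {\L}uczak and Mieczkowska \cite{LM14} for large $n$ and by Frankl \cite{F17} for all $n$. Frankl, R\"odl, and Ruci\'nski \cite{FRR} later found a shorter argument for $m\ge34$. Recently, Chi, Sun, and Wang \cite{CSW} settled the conjecture for fixed $k$ and large $m$, and Iarovikova et al.\ \cite{IKK} and Ling \cite{L26} settled it whenever $n$ exceeds an absolute constant.

Our subject is the rainbow version, due to Aharoni and Howard \cite{AH} and to Huang, Loh, and Sudakov \cite{HLS12}.

\begin{conj}[\cite{AH,HLS12}]\label{conj}
If $n\ge km$ and $F_1,\ldots,F_m$ are $k$-graphs on $[n]$, each with more than $f(n,m,k)$ edges, then $\{F_1,\ldots,F_m\}$ admits a rainbow matching.
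\end{conj}

For $k=2$, this follows from work of Akiyama and Frankl \cite{AF}. Huang, Loh, and Sudakov \cite{HLS12} proved it for $n>3k^2m$, and further ranges were obtained by Frankl and Kupavskii \cite{FK20}, Lu, Wang, and Yu \cite{LWY}, and Kupavskii \cite{K21}, among others. Gao, Lu, Ma, and Yu \cite{GLMY} proved Conjecture~\ref{conj} for $k=3$ and $n\ge n_0$, where $n_0$ is an unspecified constant. Chi, Lu, Sun, and Wang \cite{CLSW} proved it for every fixed $k\ge3$ and sufficiently large $m$. The strongest general result is due to Ling.

\begin{thm}[\cite{L26}, Theorem 1.2]\label{ling}
There is an absolute constant $K$ such that Conjecture~\ref{conj} holds for all $k,m\ge2$ with $k+m\ge K$.
\end{thm}

Both \cite{CLSW} and \cite{L26} also determine the extremal families in their ranges. After Theorem~\ref{ling}, finitely many triples $(n,k,m)$ remain, but the theorem gives no value for $K$. Even when $F_1=\cdots=F_m$, the value announced in \cite{L26} is $2^{45}$. Our main result removes every largeness assumption for $k=3$.

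\begin{thm}\label{main}
Let $n,m$ be any positive integers with $n\ge3m$, and let $\mathcal F=\{F_1,\ldots,F_m\}$ be a family of $3$-graphs on $[n]$.
\begin{itemize}
\item[(i)] If $|F_i|>f(n,m,3)$ for all $i\in[m]$, then $\mathcal F$ admits a rainbow matching.
\item[(ii)] If $m\ge3$ and $|F_i|\ge f(n,m,3)$ for all $i\in[m]$, then $\mathcal F$ admits a rainbow matching, unless $F_1=\cdots=F_m$ and this $3$-graph is a copy of $S(n,m,3)$ or $D(n,m,3)$.
\end{itemize}
\end{thm}

Part (ii) fails for $(n,m)=(6,2)$: let $F_1$ be any ten triples and let $F_2$ consist of the complements of the other ten.

We deduce Theorem~\ref{main} from a statement about perfect matchings, in which $n$ no longer appears. A $3$-graph $F$ on $[n]$ is {\bf stable} (or shifted) if $(e\setminus\{y\})\cup\{x\}\in F$ whenever $y\in e\in F$, $x\notin e$ and $1\le x<y$. For a stable $3$-graph $F$ on $[3m]$, let $\delta(F)$ be the number of edges containing the vertex $3m$, which is the minimum degree of $F$. Let $\mu(F)$ be the number of missing triples inside $[3m-1]$. For $m\ge2$, put
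$$c_m:=\frac{4m(2m-1)}{3(5m-2)}.$$

\begin{thm}\label{perfect}
Let $m\ge2$ and let $\mathcal F=\{F_1,\ldots,F_m\}$ be a family of stable $3$-graphs on $[3m]$.
\begin{itemize}
\item[(i)] If $\mu(F_i)<c_m\delta(F_i)$ for all $i\in[m]$, then $\mathcal F$ admits a rainbow matching.
\item[(ii)] If $m\ge3$ and $\mu(F_i)\le c_m\delta(F_i)$ for all $i\in[m]$, then $\mathcal F$ admits a rainbow matching, unless all $F_i$ equal $S(3m,m,3)$ or all $F_i$ equal $D(3m,m,3)$.
\end{itemize}
\end{thm}

Both $S(3m,m,3)$ and $D(3m,m,3)$ satisfy $\mu=c_m\delta$, and the former shows that $c_m$ is best possible for every $m$. Since a single linear inequality is tight for both constructions, we never need to know which of them is larger. The proof of Theorem~\ref{perfect} is greedy. We take the last edge of $F_1\cup\cdots\cup F_m$ in colexicographic order, and show that deleting its vertices preserves the hypothesis in all the $3$-graphs at once. This step is specific to triples, and we do not settle the remaining cases of Conjecture~\ref{conj} with $k\ge4$.

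Section 2 collects the tools we need, including the reduction from $n$ vertices to $3m$ vertices. Section 3 treats the deletion of the edge $\{1,3m-1,3m\}$, and Section 4 treats all other edges that the greedy rule can select. Theorem~\ref{perfect} is proved in Section 5 and Theorem~\ref{main} in Section 6.

\section{Previous results and lemmas}

For $1\le i<j\le n$ and a $3$-graph $F$ on $[n]$, the \emph{shift} $\sigma_{ij}(F)$ is obtained as follows: each edge $e$ with $j\in e$ and $i\notin e$ is replaced by $(e\setminus\{j\})\cup\{i\}$, unless that triple is already in $F$. Shifts preserve the number of edges. We always apply a shift to all members of a family simultaneously.

\begin{lem}[see \cite{HLS12}, Lemma 2.1]\label{shift}
If a family of $3$-graphs on $[n]$ admits no rainbow matching, then the same is true after any shift. A suitable finite sequence of shifts makes all members of the family stable.
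\end{lem}

For the extremal families we also need to undo shifts. The next lemma adapts a standard argument for a single hypergraph; see, for example, \cite[Lemma 3]{IKK}.

\begin{lem}\label{unshift}
Let $m\ge3$ and $n\ge3m$, and let $\{F_1,\ldots,F_m\}$ be a family of $3$-graphs on $[n]$ with no rainbow matching. Suppose that $\sigma_{ij}(F_t)=H$ for all $t\in[m]$, where $H$ is a copy of $S(n,m,3)$ or $D(n,m,3)$. Then $F_1=\cdots=F_m$, and this $3$-graph is a copy of $H$.
\end{lem}

\begin{proof}
Let $Q$ be the set of $m-1$ or $3m-1$ vertices that defines $H$. Each $F_t$ agrees with $H$ on the triples containing both or neither of $i,j$. Also, for each pair $P\subseteq[n]\setminus\{i,j\}$, the $3$-graphs $F_t$ and $H$ contain equally many of $P\cup\{i\}$ and $P\cup\{j\}$. If $|Q\cap\{i,j\}|\ne1$, this number is always $0$ or $2$, and so $F_t=H$ for all $t$.

Now let $|Q\cap\{i,j\}|=1$. Then this number is $1$ exactly when $P\subseteq X$, where $X=[n]\setminus(Q\cup\{i,j\})$ if $H$ is a copy of $S(n,m,3)$, and $X=Q\setminus\{i,j\}$ otherwise. In both cases $|X|\ge6$. For $P\in\binom X2$, let $\chi_t(P)\in\{i,j\}$ be the vertex completing $P$ to an edge of $F_t$.

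Let $t\ne t'$ and let $P,P'\in\binom X2$ be disjoint. There are $m-2$ disjoint edges of $H$ avoiding $P\cup P'\cup\{i,j\}$, and these belong to every member of the family. As there is no rainbow matching, $\chi_t(P)=\chi_{t'}(P')$. Any two pairs in $X$ are disjoint from a common third pair, and any two indices differ from a common third index. Hence $\chi_t(P)$ depends on neither $t$ nor $P$, and the lemma follows.
\end{proof}

For $m\ge2$, put
$$\delta_m:=\binom{3m-1}{2}-\binom{2m}{2}=\frac{(m-1)(5m-2)}{2},\qquad\mbox{so that}\qquad c_m\delta_m=\binom{2m}{3}.$$
Direct calculation gives, for $s\ge2$,
\begin{equation}\label{diff}
\delta_{s+1}-\delta_s=5s-1,\qquad
c_{s+1}-c_s=\frac8{15}\left(1+\frac1{(5s-2)(5s+3)}\right)\in\left[\frac8{15},\frac7{13}\right].
\end{equation}
From \eqref{diff}, the value $c_2=1$ and the definition of $c_s$, we get
\begin{equation}\label{cbounds}
\frac s2\le\frac{8s-1}{15}\le c_s\le\min\left\{\frac{7s-1}{13},\frac{8s}{15}\right\}\qquad(s\ge2).
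\end{equation}

For a stable $3$-graph $F$ on $[3m]$, define
$$\Phi(F):=c_m\delta(F)-\mu(F),$$
and let $G(F)$ be the graph on $[3m-1]$ whose edges are the pairs $\{x,y\}$ with $\{x,y,3m\}\in F$. Thus $|G(F)|=\delta(F)$. By stability,
\begin{equation}\label{link}
\mbox{no missing triple of $F$ contains an edge of $G(F)$.}
\end{equation}
If $e\subseteq[3m]$ is any triple, then $F-e$ becomes a stable $3$-graph on $[3m-3]$ once its vertices are relabelled in increasing order. The quantities $\delta(F-e)$, $\mu(F-e)$ and $\Phi(F-e)$ refer to this relabelling.

\begin{lem}\label{degree}
Let $m\ge2$ and let $F$ be a stable $3$-graph on $[3m]$. If $\Phi(F)\le0$, then $\delta(F)\le\delta_m$.
\end{lem}

\begin{proof}
By the Kruskal--Katona theorem \cite{Ka,Kr}, for every integer $q\ge3$, a graph with fewer than $\binom q2$ edges has fewer than $\binom q3$ triangles. If $\delta(F)>\delta_m$, then the complement of $G(F)$ has fewer than $\binom{2m}2$ edges. By \eqref{link}, each missing triple in $[3m-1]$ is a triangle of this complement. So $\mu(F)<\binom{2m}3=c_m\delta_m<c_m\delta(F)$, that is, $\Phi(F)>0$.
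\end{proof}

The following lemma connects $\Phi$ with $f(n,m,3)$. As in Frankl's work \cite{F17}, we sort the edges by their intersections with $[3m-1]$.

\begin{lem}\label{reduction}
Let $m\ge2$ and $n\ge3m$. Let $F$ be a stable $3$-graph on $[n]$ and put $H=F[[3m]]$. If $\Phi(H)\le0$, then $|F|\le f(n,m,3)+\Phi(H)$.
\end{lem}

\begin{proof}
Put $\xi=\delta(H)/\delta_m$, so $0\le\xi\le1$ by Lemma~\ref{degree}. Let $\alpha$ be the number of $x\in[3m-2]$ with $\{x,3m-1,3m\}\in F$. These vertices form the set $[\alpha]$, and $G(H)$ contains every pair meeting $[\alpha]$. Hence
$$\delta_m\ge\delta(H)\ge\binom{3m-1}2-\binom{3m-1-\alpha}2=\frac{\alpha(6m-3-\alpha)}2.$$
This gives first $\alpha\le m-1$, and then $\delta(H)\ge\alpha(5m-2)/2$, that is, $\alpha\le(m-1)\xi$.

Let $\lambda=n-3m+1$. By stability, at most $\lambda\delta(H)$ edges have exactly one vertex outside $[3m-1]$. If $\{x,y,z\}\in F$ with $x<y<z$ and $y\ge3m$, then $\{\min(x,3m-2),3m-1,3m\}\in F$, which forces $x\le\alpha$. Therefore
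\begin{align*}
|F|&\le\binom{3m-1}3-\mu(H)+\lambda\delta(H)+\binom\lambda2\alpha\\
&\le\Phi(H)+\binom{3m-1}3+\xi\left(-\binom{2m}3+\lambda\delta_m+\binom\lambda2(m-1)\right)\\
&=\Phi(H)+(1-\xi)|D(n,m,3)|+\xi|S(n,m,3)|\le\Phi(H)+f(n,m,3).\qedhere
\end{align*}
\end{proof}

\section{Extremal configuration $S(3m,m,3)$}

We first delete the edge $\{1,3m-1,3m\}$, an operation that turns $S(3m,m,3)$ into $S(3m-3,m-1,3)$. This step plays the role of the removal of a vertex of full degree in \cite{F17,GLMY}.

\begin{lem}\label{first}
Let $m\ge3$, let $F$ be a stable $3$-graph on $[3m]$ with $\Phi(F)\ge0$, and let $e=\{1,3m-1,3m\}$. Then $\Phi(F-e)>0$ or $F=S(3m,m,3)$.
\end{lem}

\begin{proof}
Put $s=m-1$ and suppose that $\Phi(F-e)\le0$. By Lemma~\ref{degree}, $\delta(F-e)=\delta_s-z$ for some $z\ge0$. Let $V=[2,3m-3]$, so $|V|=3s-1$. Exactly $\binom{2s}2+z$ pairs in $V$ form a missing triple with $3m-2$. By stability, they also form missing triples with $3m-1$. These pairs cover at least $2s$ vertices, and for each covered vertex $x$ the triple $\{x,3m-2,3m-1\}$ is missing. Since $\mu(F-e)\ge c_s(\delta_s-z)$, we obtain
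\begin{equation}\label{mu1}
\mu(F)\ge c_s(\delta_s-z)+2\left(\binom{2s}2+z\right)+2s=\binom{2m}3+(2-c_s)z.
\end{equation}

Next we count the edges of $G(F)$. At most $3s+1$ of them contain the vertex $1$, and at most $\delta_s-z$ lie in $V$. Apply \eqref{link} to the missing triples $\{x,3m-2,3m-1\}$ found above. It shows that $3m-2$ and $3m-1$ are not adjacent in $G(F)$, and that each has at most $s-1$ neighbors in $V$. Thus
\begin{equation}\label{delta1}
\delta(F)\le(3s+1)+(\delta_s-z)+2(s-1)=\delta_m-z.
\end{equation}

It follows that $0\le\Phi(F)\le-(2+c_m-c_s)z$. So $z=0$, and equality holds in \eqref{mu1} and \eqref{delta1}. In particular, $3m-1$ has $s-1$ neighbors in $V$. Hence $\{m-1,3m-1,3m\}\in F$, and $F\supseteq S(3m,m,3)$. As $\mu(F)=\binom{2m}3$, all triples in $[m,3m-1]$ are missing, including $\{m,m+1,m+2\}$. By stability, $F=S(3m,m,3)$.
\end{proof}

\section{Non-extremal configurations}

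The next lemma is the main step of the proof. The triple $e$ is not required to be an edge of $F$, which will allow us to delete the same triple from every member of a family.

\begin{lem}\label{second}
Let $m\ge3$, let $1\le a<b\le3m-2$, and put $e=\{a,b,3m\}$. Let $F$ be a stable $3$-graph on $[3m]$ such that all edges of $G(F)$ lie in $[b]$ and all neighbors of $b$ in $G(F)$ lie in $[a]$. If $\Phi(F)\ge0$, then $\Phi(F-e)>0$.
\end{lem}

\begin{proof}
We assume that $\Phi(F-e)\le0$ and prove that $\Phi(F)<0$. Put $G=G(F)$ and
$$s=m-1,\qquad c=c_{s+1},\qquad\eta=c_{s+1}-c_s,\qquad\theta=c_s-1,\qquad A=\binom{3s-1}2.$$
Then $s\ge2$, $\theta\ge0$ and $c-\theta=1+\eta$. Also $c\ge(s+1)/2$ by \eqref{cbounds}.

Split the vertex set $W$ of $F-e$ into $B=[b]\setminus\{a,b\}$ and $R=[b+1,3m-1]$. Let $P$ be the set of neighbors of $b$ in $G$ that lie in $B$, and let $L=B\setminus P$. Write
$$u=|B|,\qquad r=|R|=3s-u\ge1,\qquad p=|P|,\qquad\ell=|L|=u-p.$$
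Let $g$ be the number of edges of $G$ inside $B$. By \eqref{link}, each of these forms an edge of $F$ with $3m-1$, the last vertex of $W$. By stability, every pair in $B$ meeting $P$ belongs to $G$. Together with Lemma~\ref{degree}, these facts give
\begin{equation}\label{g}
g\le\delta(F-e)\le\delta_s\qquad\mbox{and}\qquad\binom u2-\binom\ell2\le g\le\binom u2.
\end{equation}
The number of missing triples in $W$ is $\mu(F-e)+A-\delta(F-e)\ge A+\theta\,\delta(F-e)$. So it is at least
$$\psi:=A+\theta g.$$
Note that $\psi\le A+\theta\delta_s=\binom{2s}2+\binom{2s}3=\binom{2s+1}3$.

For $v\in\{a,b\}$, let $T_v$ be the number of pairs in $W$ that form a missing triple with $v$, and put $T=T_a+T_b$. Then $\mu(F)\ge\psi+T$. Since $G$ lies in $[b]$, we also have $\delta(F)\le g+u+p+1=g+2u+1-\ell$. It therefore suffices to prove that
\begin{equation}\label{goal}
\Omega:=\psi+T+c\ell-c(g+2u+1)>0.
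\end{equation}

To bound $T$ from below, let $\bar d(x)$ be the number of missing triples in $W$ containing $x$, and put $Y=\sum_{x\in B}\bar d(x)$.

\begin{claim}\label{Y}
The following inequalities hold.
\begin{itemize}
\item[(a)] $Y\ge\psi-\binom r3$ and $Y\ge3\psi-r(A-g)$.
\item[(b)] $Y\le\max\{\ell,u/2\}\,T$.
\item[(c)] If $\ell\ge1$, then $Y-\binom r2\le\max\{\ell-1,(u-1)/2\}\,T$.
\end{itemize}
\end{claim}

\noindent{\it Proof.}
All but at most $\binom r3$ missing triples in $W$ meet $B$. Also, $\sum_{x\in W}\bar d(x)\ge3\psi$, while $\bar d(x)\le A-g$ for $x\in R$ by \eqref{link}. This proves (a).

Stability gives $T_a\le T_b$. Hence, for every $q\ge0$,
\begin{equation}\label{cheb}
pT_a+qT_b\le\max\{q,(p+q)/2\}\,T.
\end{equation}
Indeed, this is clear if $p\le q$, and it follows from $(p-q)(T_a-T_b)\le0$ otherwise.

Let $\{x,y,z\}\subseteq W$ be missing. If $x\in B$, then $\{b,y,z\}$ is missing. If $x\in P$, then $x<a$, so $\{a,y,z\}$ is missing too. Thus $\bar d(x)\le T_a$ for $x\in P$ and $\bar d(x)\le T_b$ for $x\in L$. Now (b) follows from \eqref{cheb} with $q=\ell$.

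For (c), consider a pair counted by $T_b$. By \eqref{link} it avoids $P$, so it either meets $L$ or lies in $R$. In the first case it can be extended to a triple by at most $\ell-1$ vertices of $L$. Hence $\sum_{x\in L}\bar d(x)\le(\ell-1)T_b+\binom r2$, and we apply \eqref{cheb} with $q=\ell-1$. This proves the claim.\hfill$\square$

\medskip

We now verify \eqref{goal} in three cases.

\medskip
\noindent{\bf Case 1.} $u\le2s-1$.
\medskip

Put $Y_1=\psi-\binom r3$. We first show that
\begin{equation}\label{case1}
T+c\ell\ge\frac{2Y_1}{2s-1}.
\end{equation}
We may assume that $Y_1>0$. If $\ell\le(2s-1)/2$, then \eqref{case1} follows from Claim~\ref{Y}(a) and (b). Otherwise $\ell>u/2$, and the same two statements give $T+c\ell\ge Y_1/\ell+c\ell\ge2\sqrt{cY_1}$. This implies \eqref{case1}, because
$$Y_1\le\binom{2s+1}3\le\frac{s+1}2(2s-1)^2\le c(2s-1)^2.$$

Substitute \eqref{case1} into the definition of $\Omega$. In the resulting bound, the coefficient of $g$ is
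$$\frac{2s+1}{2s-1}\theta-c=\frac{2\theta}{2s-1}-1-\eta<0.$$
So we may replace $g$ by $\binom u2$, and we obtain
$$\Omega\ge h(u):=\frac{2s+1}{2s-1}\left(A+\theta\binom u2\right)-\frac2{2s-1}\binom{3s-u}3-c\binom{u+2}2.$$
The polynomial $h$ is concave for real $0\le u\le2s-1$, since
$$h''(u)=\frac{2s+1}{2s-1}\theta-c-\frac{2(3s-u-1)}{2s-1}<0.$$
It remains to check the two endpoints. As $\binom{3s}3=sA$ and $A\ge(2s-1)^2$, we have
$$h(0)=\frac A{2s-1}-c\ge2s-1-\frac{7s+6}{13}>0.$$
Next, $A+\theta\binom{2s-1}2=s(5s-3)/2+c_s(2s-1)(s-1)$, and $c_s+s\eta\le(14s-1)/13$ by \eqref{diff} and \eqref{cbounds}. Hence
$$h(2s-1)=\frac{s(28s^2-3s-7)}{6(2s-1)}-(2s+1)(c_s+s\eta)\ge\frac{(s-1)(28s^2+13s+6)}{78(2s-1)}>0.$$

\medskip
\noindent{\bf Case 2.} $u\ge2s$ and $\ell\le s$.
\medskip

By \eqref{g},
$$\binom u2\le\delta_s+\binom s2=(s-1)(3s-1)<\frac{(5s-2)(5s-4)}8.$$
Thus $u<(5s-2)/2$, and so $2u\le5s-3$. Write $u=2s+y$. Then $y\ge0$, $r=s-y$ and $s\ge2y+3$.

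Since $\ell\le u/2$, Claim~\ref{Y}(a) and (b) give
$$\Omega\ge A-(1+\eta)g+\frac2u\Big((3-r)A+(3\theta+r)g\Big)+c\ell-c(2u+1).$$
Here the coefficient of $g$ is at most $(3\theta+s)/s-1-\eta=3\theta/s-\eta\le16/15$. By \eqref{g}, replacing $g$ by $\binom u2$ increases the right side by at most $\frac{16}{15}\binom\ell2\le\frac8{15}(s-1)\ell\le c\ell$. We may therefore make this replacement and drop the term $c\ell$. After collecting terms, we get
\begin{equation}\label{case2}
\Omega\ge\frac{3y+6}u\left(A-\binom u2\right)+c_s(u-4)-\eta\binom{u+2}2.
\end{equation}

We have $A-\binom u2=\sum_{j=u}^{3s-2}j\ge(s-1-y)u$. Moreover, $4(u+1)(u+2)\le25s^2-1\le(5s-2)(5s+3)$, so \eqref{diff} gives $15\eta\binom{u+2}2\le4(u+1)(u+2)+1$. Using also $15c_s\ge8s-1$ and $4u\le10s-6$, we deduce from \eqref{case2} that
\begin{align*}
15\,\Omega&\ge45(y+2)(s-1-y)+(8s-1)(u-4)-4(u+1)(u+2)-1\\
&=45(y+2)(s-1-y)-(4u+13)y-58s-5\\
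&\ge45(y+2)(s-1-y)-(10s+7)y-58s-5\\
&=(35y+32)(s-2y-3)+25y^2+27y+1>0.
\end{align*}

\medskip
\noindent{\bf Case 3.} $u\ge2s$ and $\ell\ge s+1$.
\medskip

In this case $1\le r\le s$. Put
$$\rho=\frac4{7s-3},\qquad Y_2=3\psi-r(A-g)-\binom r2,\qquad Z=2s^2(2s-1).$$
As a function of $g$, the quantity $Y_2$ is increasing, and at $g=\delta_s$ it equals $(2s+1-r)s(2s-1)-\binom r2$. So $Y_2\le Z$. We show that
\begin{equation}\label{case3}
T+c\ell\ge\rho Y_2+c(s+1).
\end{equation}
Let $q=\ell-1\ge s$, and note that $(u-1)/2\le(3s-2)/2\le1/\rho$. If $q\le1/\rho$, then $T\ge\rho Y_2$ by Claim~\ref{Y}(a) and (c), and \eqref{case3} follows. If $q>1/\rho$, the same statements give $T\ge Y_2/q$. Then, by the AM--GM inequality,
\begin{align*}
T+c(q-s)-\rho Y_2&\ge\frac{s+1}2(q-s)-\left(\rho-\frac1q\right)Z\\
&\ge s\left(2\sqrt{(s+1)(2s-1)}-\frac{8s(2s-1)}{7s-3}-\frac{s+1}2\right)\\
&\ge s\left(2\sqrt{(s+1)(2s-1)}-\frac{39s+5}{14}\right)>0.
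\end{align*}
The last line uses $\frac{8s(2s-1)}{7s-3}\le\frac{16s-1}7$ and the fact that $784(s+1)(2s-1)-(39s+5)^2=47s^2+394s-809$ is positive for $s\ge2$. This proves \eqref{case3}.

By \eqref{case3}, we have $\Omega\ge\psi+\rho Y_2+c(s+1)-c(g+2u+1)$. By \eqref{cbounds}, the coefficient of $g$ in this bound is
$$\rho(3\theta+r)-1-\eta\le\frac{4(13s-15)}{5(7s-3)}-\frac{23}{15}\le\frac{52}{35}-\frac{23}{15}<0.$$
So we may replace $g$ by $\delta_s$. Then $\psi$ becomes $\binom{2s+1}3$, and $cg$ becomes $\binom{2s+2}3-c(5s-1)$ by \eqref{diff}. Since $2u+1=6s-2r+1$, we obtain
\begin{align*}
\Omega&\ge\rho\left((2s+1-r)s(2s-1)-\binom r2\right)+c(2r-1)-s(2s+1)\\
&\ge\rho\left((2s+1-r)s(2s-1)-\binom r2\right)+\frac{(s+1)(2r-1)}2-s(2s+1).
\end{align*}
The last expression is concave in $r$. Its values at $r=1$ and $r=s$ are
$$\frac{(s-1)^2(4s-3)}{2(7s-3)}\qquad\mbox{and}\qquad\frac{(s-1)(2s-1)(s+3)}{2(7s-3)},$$
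and both are positive. Thus \eqref{goal} holds in every case, which proves Lemma~\ref{second}.
\end{proof}

\section{Rainbow perfect matchings}

\begin{proof}[Proof of Theorem~\ref{perfect}]
For $m\ge2$, consider the following slight strengthening of part (i).
\begin{itemize}
\item[$(*_m)$] Let $F_1,\ldots,F_m$ be stable $3$-graphs on $[3m]$, each of which satisfies $\Phi(F_i)>0$ or equals $S(3m,m,3)$. If $\Phi(F_i)>0$ for at least one $i$, then there is a rainbow matching.
\end{itemize}
For $m=2$ we have $|F_i|=10+\Phi(F_i)$, so $|F_1|+|F_2|>\binom63$. Hence some edge of $F_1$ is the complement of an edge of $F_2$, and $(*_2)$ holds. For $m\ge3$, part (ii) implies $(*_m)$, because $\Phi$ vanishes on $S(3m,m,3)$ and $D(3m,m,3)$. By induction, it is enough to derive part (ii) for $m$ from $(*_{m-1})$.

So let $m\ge3$ and $\Phi(F_i)\ge0$ for all $i$, and assume that $\mathcal F$ is neither of the two exceptional families.

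Suppose first that $e=\{1,3m-1,3m\}$ belongs to some $F_i$. If $S(3m,m,3)$, which contains $e$, is a member of $\mathcal F$, then choose $i$ with $F_i=S(3m,m,3)$. In either event, some $F_j$ with $j\ne i$ differs from $S(3m,m,3)$. By Lemma~\ref{first}, $\Phi(F_j-e)>0$ for every such $j$. For the other indices $j\ne i$, the $3$-graph $F_j-e$ is $S(3m-3,m-1,3)$ after relabelling. By $(*_{m-1})$, the family $\{F_j-e:j\ne i\}$ admits a rainbow matching, and adding $e\in F_i$ gives one for $\mathcal F$.

Now suppose that $\{1,3m-1,3m\}$ belongs to no $F_i$. Some $F_i$ has an edge containing $3m$. Otherwise $\delta(F_i)=\mu(F_i)=0$ for all $i$, and all $F_i$ would equal $D(3m,m,3)$. Among the edges $e=\{a,b,3m\}$ of $F_1\cup\cdots\cup F_m$ with $a<b<3m$, choose one with $b$ maximum and, subject to this, with $a$ maximum. Say $e\in F_i$. By stability, $b\le3m-2$. The choice of $e$ ensures that every $F_j$ satisfies the hypotheses of Lemma~\ref{second}, so $\Phi(F_j-e)>0$ for all $j$. Again $(*_{m-1})$ gives a rainbow matching for $\{F_j-e:j\ne i\}$, and we add $e$.
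\end{proof}

\section{Proof of Theorem~\ref{main}}

The case $m=1$ is immediate, so let $m\ge2$. Suppose that $|F_i|\ge f(n,m,3)$ for all $i$ and that $\mathcal F$ admits no rainbow matching. By Lemma~\ref{shift}, a sequence of shifts turns $\mathcal F$ into a family $\{F_1',\ldots,F_m'\}$ of stable $3$-graphs of the same sizes, with no rainbow matching. Put $H_i=F_i'[[3m]]$. Then $\{H_1,\ldots,H_m\}$ admits no rainbow matching either.

By Lemma~\ref{reduction}, $\Phi(H_i)\ge0$ for all $i$, and $\Phi(H_i)>0$ whenever $|F_i|>f(n,m,3)$. Under the hypothesis of part (i), this contradicts Theorem~\ref{perfect}(i). So part (i) holds.

For part (ii), let $m\ge3$. By Theorem~\ref{perfect}(ii), either all $H_i$ equal $S(3m,m,3)$ or all $H_i$ equal $D(3m,m,3)$. In the first case $\{m,m+1,m+2\}\notin F_i'$, so $F_i'\subseteq S(n,m,3)$ by stability. In the second case $\{1,2,3m\}\notin F_i'$, so $F_i'\subseteq D(n,m,3)$. Since $|F_i'|\ge f(n,m,3)$, these inclusions are equalities. We now undo the shifts one at a time using Lemma~\ref{unshift}. It follows that $F_1=\cdots=F_m$, and that this $3$-graph is a copy of $S(n,m,3)$ or $D(n,m,3)$.\qed

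\end{document}
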